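# A short proof of the operator product expansion in massless theories, including Yang–Mills

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fröb and Holland proved that the operator product expansion holds to all orders in every massless, power-counting renormalisable Euclidean theory in four dimensions. We give a short, self-contained proof, including the removal of both cutoffs. It consists of one estimate for the linearised Polchinski equation, applied on three ranges of scales. It needs no tree bounds, oversubtractions or analysis of exceptional momenta. The same estimate gives the recursion formula for the coefficients.

## 1. Introduction

The operator product expansion (OPE) is the short-distance expansion
$$O_{A_1}(x_1)\cdots O_{A_s}(x_s)\sim\sum_B\mathcal C^B_{A_1\dots A_s}(x)\,O_B(x_s),$$
valid inside correlation functions, with coefficients that do not depend on the state.

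**Known results.** Wilson [W] proposed the OPE and Zimmermann [Z] proved it in massive perturbation theory. Smirnov [S] proved large-momentum expansions diagram by diagram. Keller and Kopper [KK1] gave a flow-equation proof for two operators in massive $\varphi^4$ theory, using Zimmermann identities and Lowenstein rules. Hollands and Kopper [HK] proved convergence in that model. Scalar fields on curved space are treated in [H, F] by the algebraic approach, which separates the expansion from the construction of the state.

Massless correlation functions are singular at *exceptional momenta*, where a partial sum of the momenta vanishes. The flow-equation bounds of [KK2, GK] track these singularities. Using bounds indexed by weighted trees, Holland, Hollands and Kopper [HHK] proved the OPE of two operators in massless $\varphi^4$ theory. They allow arbitrary Schwartz test functions and obtain convergence for suitable ones.

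Theorem 1 of Fröb and Holland [FH] covers any number of operators in any massless, power-counting renormalisable theory, including Yang–Mills. I know of no other proof in this generality. Their proof imports the tree bounds of [FHH] and runs a further tree induction for oversubtracted operator products. It then identifies the remainder through Lowenstein rules and a chain of Zimmermann-type identities.

**What is new.** We prove that theorem, for the same operators and the same coefficients, without any of these tools and without quoting a renormalisation theorem. Two observations replace them.

1. At the scale $\Lambda=1/\text{distance}$, a product of operators obeys the same bound as a single operator. Below that scale the OPE remainder solves a homogeneous linear equation whose relevant data vanish. Power counting then gives its size.
2. Smeared fields can be absorbed into the insertion at the renormalisation scale. After that, only the field-independent term needs an infrared limit. The crude bounds familiar from massive theories suffice for this term, although they blow up at fixed nonzero momentum as $\Lambda\to0$.

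The result, Theorem A, is slightly stronger than [FH, Theorem 1]. Exceptional momenta are allowed in the states, and the loss of an arbitrarily small power becomes a power of a logarithm. Its proof is §§3–4. Section 5 adds the recursion formula of [HH, FH]. The other results of [FH], on BRST symmetry and associativity, are not reproved here.

Lemma 2 and Proposition 3 are the standard induction of [P, KKS]. Splitting off the pointwise product and integrating by parts, as in Step 1, follows [HK, FH]. The picture behind the first observation is Wilson's; see [Hu, PS] for physical treatments.

## 2. Setting and statement

We use the framework of [FH], with renormalisation scale $1$ and cutoffs $0<\Lambda\le\Lambda_0$, where $\Lambda_0\ge1$. A dot denotes $\Lambda\partial_\Lambda$. All statements hold order by order in $\hbar$.

**Fields.** There are finitely many fields $\phi_i$ on $\mathbb R^4$, commuting or anticommuting, of dimensions $[i]\ge1$. Antifields are fields with zero covariance. For a list $K=(i_1,\dots,i_n)$ put $[K]=\sum_k[i_k]$. As usual, odd operators and test functions are multiplied by auxiliary odd constants, so that product rules carry no signs.

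The cutoff covariance is $\Gamma^{\Lambda,\Lambda_0}=-\int_\Lambda^{\Lambda_0}\dot\Gamma^\lambda\,d\lambda/\lambda$. We assume that $\Gamma^{1,\Lambda_0}(p)$ converges for $p\neq0$ as $\Lambda_0\to\infty$, and that for all $w$, $M$ and $\Lambda>0$,
$$|\partial^w\dot\Gamma^\Lambda_{ij}(p)|\le c_{w,M}\,\Lambda^{[i]+[j]-4-|w|}(1+|p|/\Lambda)^{-M}.\tag{1}$$
The covariance bound of [FH, §2] implies (1).

For example, take $\Gamma^{\Lambda,\Lambda_0}(p)=\Gamma(p)\big(\chi(p/\Lambda_0)-\chi(p/\Lambda)\big)$. Here $\Gamma_{ij}$ is smooth off $0$ and homogeneous of degree $[i]+[j]-4$, and $\chi$ is a radial Schwartz function equal to $1$ near $0$. This covers Yang–Mills theory in linear covariant gauges, with its ghosts and auxiliary field.

**Functionals.** A *functional* is a formal series
$$F=\sum_{l,n\ge0}\frac{\hbar^l}{n!}\sum_{K}\int F_{l,K}(q)\prod_{k=1}^n\hat\phi_{i_k}(q_k)\frac{d^4q_k}{(2\pi)^4}.$$
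Its *kernels* $F_{l,K}$ are smooth and graded symmetric, with polynomially bounded derivatives. The translate $F(y)$ has kernels $e^{iy\cdot\sum q_k}F_{l,K}(q)$. An *integrated functional* has $n\ge1$ and an extra factor $(2\pi)^4\delta(\sum q_k)$. Its kernels are functions of $q_1,\dots,q_{n-1}$.

Let $A,B,\dots$ label a basis of monomials $\partial^{w_1}\phi_{i_1}(0)\cdots\partial^{w_n}\phi_{i_n}(0)$, including the constant $1$. Such a monomial has dimension $[B]=[K]+|w|$. Only finitely many lie below any given dimension.

Taylor expanding the kernels at $q=0$ expands $F$ formally in monomials. The coefficient $\pi^B(F)$ is a nonzero constant times $\sum_l\hbar^l\partial^wF_{l,K}(0)$. We say that $F$ *vanishes to order $D$* if $\pi^B(F)=0$ for all $[B]<D$. A functional of either kind is *local of dimension $\le d$* if each kernel is a polynomial of degree at most $d-[K]$.

**The flow.** Put
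$$\Delta=\tfrac12\Big\langle\frac{\delta}{\delta\phi},\dot\Gamma\frac{\delta}{\delta\phi}\Big\rangle,\qquad\{F,H\}=\Big\langle\frac{\delta F}{\delta\phi},\dot\Gamma\frac{\delta H}{\delta\phi}\Big\rangle.$$
The kernels of $\Delta F$ and $\{F,H\}$ are, respectively, finite linear combinations of
$$\int\dot\Gamma_{ij}(p)F_{l,ijK}(-p,p,q)\,d^4p,\qquad\int F_{l',K'i}(q',-p)\,\dot\Gamma_{ij}(p)\,H_{l'',jK''}(p,q'')\,d^4p.\tag{2}$$
Here $l'+l''=l$, and the legs $(K,q)$ are split into $(K',q')$ and $(K'',q'')$. If $F$ is integrated, the second integral is replaced by evaluation at $p=\sum q'_k$.

The effective interaction $L^\Lambda$ is an integrated functional solving Polchinski's equation, with the constant term omitted:
$$\dot L=\hbar\Delta L-\tfrac12\{L,L\}.\tag{3}$$
An *observable* is a family of functionals $X^\Lambda$, $0<\Lambda\le\Lambda_0$, solving the linearised equation
$$\dot X=\mathcal AX,\qquad\mathcal AX:=\hbar\Delta X-\{L,X\}.\tag{4}$$
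Equation (4) is the perturbative definition of
$$X^\Lambda[\phi]=\frac{\mathbb E\big(X^{\Lambda_0}[\phi+\zeta]\,e^{-L^{\Lambda_0}[\phi+\zeta]/\hbar}\big)}{\mathbb E\big(e^{-L^{\Lambda_0}[\phi+\zeta]/\hbar}\big)},$$
where $\zeta$ is Gaussian with covariance $\hbar\Gamma^{\Lambda,\Lambda_0}$. So the cutoff expectation value $\langle X\rangle_{\Lambda,\Lambda_0}$ is the constant term of $X^\Lambda$. By the Leibniz rule,
$$\mathcal A(FH)=(\mathcal AF)H+F\,\mathcal AH+\hbar\{F,H\}.\tag{5}$$

Call $n+3l$ the *rank* of a kernel. The classical interaction is at least cubic, so $L$ has only kernels of rank at least $3$. The operator $\hbar\Delta$ raises rank by one, and a bracket of ranks $r_1,r_2$ has rank $r_1+r_2-2$. Hence **at each rank, the right sides of (3) and (4) involve only lower-rank kernels of the unknown.**

In particular, an observable is determined by its *bare value* $X^{\Lambda_0}$, which is arbitrary. The *operator product* $X_1\circ X_2$ is the observable with bare value $X_1^{\Lambda_0}X_2^{\Lambda_0}$. Translates of observables are observables.

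**Renormalisation conditions.** These are the conditions of [FH].

- **(L)** $L^{\Lambda_0}$ is local of dimension $\le4$. For $[K]+|w|=4$, the *couplings* $\partial^wL^1_{l,K}(0)$ of rank at least $3$ take arbitrary prescribed values, independent of $\Lambda_0$. For $[K]+|w|<4$, we require $\partial^wL^\Lambda_{l,K}(0)\to0$ as $\Lambda\to0$.
- **(O)** The composite operator $O_A$ is the observable whose bare value is local of dimension $\le[A]$ and which satisfies $\pi^B(O_A^1)=\delta^B_A$ for $[B]\le[A]$.

Since the couplings are arbitrary, they may be those chosen in [FHH] to restore gauge invariance.

**The coefficients.** Define linear forms $\sigma^B$ recursively by
$$\sigma^B(F)=\pi^B\Big(F-\sum_{[C]<[B]}\sigma^C(F)\,O_C^1\Big).\tag{6}$$
This is Taylor expansion in the basis $O^1_C$. Indeed, (O) and (6) give:

- $\sigma^B(O_C^1)=\delta^B_C$;
- $F-\sum_{[C]<D}\sigma^C(F)O_C^1$ vanishes to order $D$;
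- $\sigma^B(F)=\pi^B(F)$ if $F$ vanishes to order $[B]$.

Fix $\mathbf A=(A_1,\dots,A_s)$ and put $a=\sum_k[A_k]$. For pairwise distinct points $x=(x_1,\dots,x_s)$, define as in [FH]
$$\begin{gathered}G=O_{A_1}(x_1)\circ\dots\circ O_{A_s}(x_s),\qquad\mathcal C^B_{\mathbf A}(x)=\sigma^B\big(G^1(-x_s)\big),\\ R_D=G-\sum_{[B]<D}\mathcal C^B_{\mathbf A}(x)\,O_B(x_s).\end{gathered}\tag{7}$$
The coefficients are translation invariant. Set
$$\rho=\min\Big(1,\min_{j\ne k}|x_j-x_k|\Big),\qquad\ell=2+|\log\rho|+\max_k|x_k|/\rho.$$

**States.** For a Schwartz function $f=(f_i)$, let $\Phi_f$ be the observable with bare value $\phi(f)=\sum_i\int f_i\phi_i$. For $\Psi=\Phi_{f^{(1)}}\circ\dots\circ\Phi_{f^{(n)}}$ put
$$\langle X\rangle_\Psi=\lim_{\Lambda\to0,\ \Lambda_0\to\infty}\langle\Psi\circ X\rangle_{\Lambda,\Lambda_0}.$$
The case $n=0$ is the vacuum. The normalisation of the state plays no role.

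**Theorem A.** *Conditions (L) and (O) have unique solutions. For every $\mathbf A$, every $\Psi$ and pairwise distinct points, the following hold at each order in $\hbar$.*

*(a) The limit $\langle G\rangle_\Psi$ exists, and $\mathcal C^B_{\mathbf A}(x)$ converges as $\Lambda_0\to\infty$.*

*(b) For all $B$ and $D$ there are $c,N$, independent of $x$, such that the limits satisfy*
$$|\mathcal C^B_{\mathbf A}(x)|\le c\,\rho^{[B]-a}\ell^N,\tag{8}$$
$$\Big|\langle G\rangle_\Psi-\sum_{[B]<D}\mathcal C^B_{\mathbf A}(x)\,\langle O_B(x_s)\rangle_\Psi\Big|\le c\,\rho^{D-a}\ell^N.\tag{9}$$

*(c) The limiting coefficients are smooth away from coinciding points and extend to tempered distributions.*

To recover [FH, Theorem 1], take $s\ge2$ and replace $x$ by $tx$. For small $t$, $\rho$ is proportional to $t$ and $\ell=O(|\log t|)$. Hence for every $\delta>0$,
$$\lim_{t\to0}t^{a-[B]+\delta}\,\mathcal C^B_{\mathbf A}(tx)=0,\qquad\lim_{t\to0}t^{a-D+\delta}\,\langle R_D\rangle_\Psi\big|_{tx}=0.$$
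These are the two limits asserted there, which are also taken at distinct points. Our states include all of theirs. As in [FH], everything proved is Euclidean.

## 3. The linear estimate

In this section $\ell\ge2$ is any parameter. Put $Z=\ell+|\log\Lambda|+|q|/\Lambda$. For $h>0$, which may depend on $\Lambda$ and on the points, write $F\prec h$ if for all $l,K,w$ there are $c,N$ with
$$|\partial^wF^\Lambda_{l,K}(q)|\le c\,h\,\Lambda^{-[K]-|w|}Z^N.\tag{10}$$
The constants must not depend on $q$, $\Lambda$, $\Lambda_0$, $\ell$, the points, or the endpoints of the range of $\Lambda$ considered. We say that $F$ *converges* if each $\partial^wF^\Lambda_{l,K}(q)$ has a limit as $\Lambda_0\to\infty$ with everything else fixed.

**Lemma 1 (power counting).** *Let $F\prec h$ and $H\prec h'$. Then $\Delta F\prec h$. If neither is integrated, then $FH\prec hh'$ and $\{F,H\}\prec hh'$. If $F$ is integrated, then $\{F,H\}\prec\Lambda^{-4}hh'$. These operations preserve convergence.*

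*Proof.* In (2), $\dot\Gamma_{ij}$ contributes $\Lambda^{[i]+[j]-4}$ and the two contracted legs contribute $\Lambda^{-[i]-[j]}$. The integral, if present, contributes $\Lambda^4$, because the decay in (1) absorbs all powers of $|p|/\Lambda$. Each derivative contributes $\Lambda^{-1}$, whichever factor it hits. The product is immediate, and limits pass through the integrals by dominated convergence. ∎

The proof works kernel by kernel, so the lemma can be used inside an induction on rank.

Now fix $d\in\mathbb R$, an interval $[\Lambda_-,\Lambda_+]$, and a point $\Lambda_*$ in it with $|\log\Lambda_*|\le\ell$. For a kernel $f=F_{l,K}$, give the derivative $\partial^wf$ the exponent $e=d-[K]-|w|$. The *data* of $f$ are:

- for $e<0$ (irrelevant), the function $\partial^wf$ at $\Lambda_+$;
- for $e=0$ (marginal), the number $\partial^wf(0)$ at $\Lambda_*$;
- for $e>0$ (relevant), the number $\partial^wf(0)$ at $\Lambda_-$.

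We allow $\Lambda_-=0$ if the relevant data, understood as limits, vanish.

**Lemma 2 (integration).** *Let $m>0$ be independent of $\Lambda$. If $\dot f$ and the data of $f$ obey (10) with $h=m\Lambda^d$, then so does $f$.*

*Proof.* We must show $|\partial^wf|\le c\,m\Lambda^eZ^N$. If $u\ge1$ or $q=0$, replacing $\Lambda$ by $u\Lambda$ multiplies $\Lambda^eZ^N$ by at most
$$\omega(u)=u^e(1+|\log u|)^N.$$

For $e<0$, integrate $\partial^w\dot f(q)$ down from $\Lambda_+$. The bound follows because $\omega$ is bounded and $du/u$-integrable on $[1,\infty)$.

For $e>0$ and $q=0$, integrate up from $\Lambda_-$. Now $\omega$ is bounded and $du/u$-integrable on $(0,1]$.

For $e=0$ and $q=0$, integrate from $\Lambda_*$. Along the way $|\log u|\le Z$, so only $N$ increases.

Finally, for $e\ge0$ and general $q$, use downward induction on $|w|$ in
$$\partial^wf(q)=\partial^wf(0)+\int_0^1q\cdot\nabla\partial^wf(tq)\,dt,$$
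together with $|q|\Lambda^{e-1}\le\Lambda^eZ$. ∎

Dominated convergence in the same integrals shows that *$f$ converges if $\dot f$ and the data converge*. For this we need $m,\Lambda_-,\Lambda_*$ to be independent of $\Lambda_0$ once it is large. We also need either the same for $\Lambda_+$, or $\Lambda_+=\Lambda_0$ with vanishing irrelevant data. These conditions hold in every application below.

**Proposition 3.** *Condition (L) determines a unique solution of (3). It satisfies $L\prec\Lambda^4$ on $(0,\Lambda_0]$ and converges.*

*Proof.* Use induction on rank, and let $f$ be the next kernel. By (3) and Lemma 1, $\dot f$ is already determined, obeys (10) with $h=\Lambda^4$, and converges. Thus
$$f^\Lambda=f^{\Lambda_0}-\int_\Lambda^{\Lambda_0}\dot f^\lambda\,\frac{d\lambda}{\lambda},$$
where $f^{\Lambda_0}$ is a polynomial of degree at most $4-[K]$. The relevant derivatives of the integral at $q=0$ have limits as $\Lambda\to0$, because $e>0$. So (L) fixes each coefficient of the polynomial uniquely. Apply Lemma 2 with $d=4$ and $(\Lambda_-,\Lambda_*,\Lambda_+)=(0,1,\Lambda_0)$. ∎

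**Proposition 4 (the linear estimate).** *Let $\dot F=\mathcal AF+S$ on $[\Lambda_-,\Lambda_+]\subset(0,\Lambda_0]$. If $S$ and the data of $F$ obey (10) with $h=m\Lambda^d$, then $F\prec m\Lambda^d$. If they also converge, then under the conditions above so does $F$.*

*Proof.* Use induction on rank. By Lemma 1 and Proposition 3, the next kernel of $\mathcal AF+S$ obeys the bound and, in the second case, converges. Apply Lemma 2. ∎

**Corollary 5.** *Condition (O) determines $O_A$ uniquely. On $[1,\Lambda_0]$ it satisfies $O_A\prec\Lambda^{[A]}$ and converges.*

*Proof.* At each rank, (4) determines the kernel up to its bare value. This is a polynomial of degree at most $[A]-[K]$, and (O) fixes it. Apply Proposition 4 with $d=[A]$, $m=1$ and $\Lambda_*=1$. ∎

We also need the fact that a contraction between different points is small at high scales.

**Lemma 6 (separation).** *Let $F_k\prec h_k$ and $y_1\ne y_2$. For every $M\in\mathbb N$, the $w$-th derivatives of the kernels of $\{F_1(y_1),F_2(y_2)\}\prod_{k>2}F_k(y_k)$ obey (10) with*
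$$h=\Big(\prod_kh_k\Big)\Big(1+\Lambda\max_k|y_k|\Big)^{|w|}\big(\Lambda|y_1-y_2|\big)^{-M}.$$

*Proof.* Repeat the proof of Lemma 1. The translations insert phases $e^{iy_k\cdot q_j}$, and a derivative of such a phase costs at most $\Lambda^{-1}\cdot\Lambda|y_k|$. They also insert $e^{i(y_2-y_1)\cdot p}$ into the integral (2). Integrate by parts $M$ times in $p$, in the direction of $y_2-y_1$. Each step gives a factor $|y_1-y_2|^{-1}$ and one derivative, which contributes $\Lambda^{-1}$. ∎

## 4. Proof of Theorem A

Let $\rho$ and $\ell$ be as in §2, and put $\tau=\max(\rho,1/\Lambda_0)$. For fixed $x$ and large $\Lambda_0$ we have $\tau=\rho$. For $\Lambda\le1/\tau$ we have $\Lambda|x_k|\le\ell$, so translation by $x_k$ preserves bounds of the form (10).

We follow $G$ down from $\Lambda_0$ to $1/\tau$, then to $1$, then to $0$.

### Step 1. From $\Lambda_0$ to $1/\tau$

For any observables $X_1,\dots,X_s$, let $Y=X_1\circ\dots\circ X_s-X_1\cdots X_s$. By (5),
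$$\dot Y=\mathcal AY+S,\qquad Y^{\Lambda_0}=0,\qquad S=\hbar\sum_{j<k}\{X_j,X_k\}\prod_{i\ne j,k}X_i.\tag{11}$$
Take $X_k=O_{A_k}(x_k)$. We claim that
$$Y\prec\tau^{-a}(\Lambda\tau)^{-1}\quad\text{on }[1/\tau,\Lambda_0].\tag{12}$$

If $\tau=1/\Lambda_0$, there is nothing to prove. Otherwise $\tau=\rho$, and on this range
$$\Lambda|x_j-x_k|\ge\Lambda\tau\ge1,\qquad1+\Lambda\max_k|x_k|\le\ell\Lambda\tau.$$
Corollary 5 and Lemma 6 with $M\ge|w|+a+1$ give
$$S\prec\Lambda^a(\Lambda\tau)^{-a-1}=\tau^{-a-1}\Lambda^{-1}.$$
Apply Proposition 4 with $d=-1$. All data are irrelevant and vanish, so (12) follows. Since $S$ converges, so does $Y$.

At $\Lambda=1/\tau$, Corollary 5 also gives $X_1\cdots X_s\prec\tau^{-a}$. Therefore $G^{1/\tau}$ converges and
$$G\prec\tau^{-a}\quad\text{at }\Lambda=1/\tau.\tag{13}$$

### Step 2. From $1/\tau$ to $1$

We claim that for every $D$ the remainder converges and satisfies
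$$R_D\prec\tau^{D-a}\Lambda^D\quad\text{on }[1,1/\tau].\tag{14}$$
We may translate so that $x_s=0$, which at most doubles $\ell$. Use induction on the number of monomials of dimension less than $D$.

For $[B]<D$, the induction hypothesis applies to $R_{[B]}$. Since $\mathcal C^B_{\mathbf A}=\pi^B(R^1_{[B]})$, this coefficient converges and
$$|\mathcal C^B_{\mathbf A}(x)|\le c\,\tau^{[B]-a}\ell^N.\tag{15}$$

Apply Proposition 4 to $R_D$, with $S=0$, $d=D$, $m=\tau^{D-a}$ and $\Lambda_*=1/\tau$. At $\Lambda=1/\tau$, the bounds (13), (15) and $O_B\prec\tau^{-[B]}$ give $R_D\prec\tau^{-a}=m\Lambda^D$. This bounds the irrelevant and marginal data, which also converge. The relevant data are zero, because $R^1_D$ vanishes to order $D$. This proves (14), and with it (15) for all $B$.

### Step 3. From $1$ to $0$

Let $X$ be any observable such that $X^1$ converges and $X^1\prec m$. For $0<\lambda\le1$, the functional $X^\Lambda-\langle X\rangle_{\lambda,\Lambda_0}$ solves (4) on $[\lambda,1]$, because $\mathcal A$ kills constants.

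Apply Proposition 4 to it with $d=1$ and $\Lambda_*=1$. Every field has dimension at least $1$. So the only relevant datum is the constant term at $\Lambda=\lambda$, which is zero. All other data are those of $X^1$. The resulting bound on the constant term is
$$\big|\langle X\rangle_{\Lambda,\Lambda_0}-\langle X\rangle_{\lambda,\Lambda_0}\big|\le c\,m\,\Lambda\,(\ell+|\log\Lambda|)^N,\qquad0<\lambda\le\Lambda\le1.\tag{16}$$

This is the Cauchy criterion for removing the infrared cutoff, uniformly in $\Lambda_0$. The convergence statement of Proposition 4, taken at $\Lambda=1$, shows that $\langle X\rangle_{\lambda,\Lambda_0}$ converges as $\Lambda_0\to\infty$ for fixed $\lambda$. Hence the double limit exists, jointly and in either order. By (16) at $\Lambda=1$, its modulus is at most $c\,m\,\ell^N$.

### Step 4. Smeared fields

We show that $\Phi_f\circ X$ satisfies the hypotheses of Step 3 whenever $X$ does, with the same $m$.

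Let $u=\Gamma^{\Lambda,\Lambda_0}f$, let $\partial_u$ be the derivative with respect to $\phi$ in the direction $u$, and put $J=\phi(f)-\partial_uL$. We have $\{\phi(f),F\}=\partial_{\dot u}F$ and $\Delta\phi(f)=0$. Applying $\partial_u$ to (3) and (4) therefore gives
$$\dot J=\mathcal AJ,\qquad\Lambda\partial_\Lambda(\partial_uX)=\mathcal A\,\partial_uX+\{J,X\}.$$
By (5), $JX+\hbar\,\partial_uX$ solves (4). At $\Lambda_0$ we have $u=0$, so its bare value is $\phi(f)X^{\Lambda_0}$. This proves the Gaussian integration-by-parts formula
$$\Phi_f\circ X=\big(\phi(f)-\partial_uL\big)X+\hbar\,\partial_uX.\tag{17}$$

Now set $\Lambda=1$. By (1), the derivatives of $\Gamma_{ij}^{1,\Lambda_0}$ of order greater than $[i]+[j]-4$ are bounded and converge uniformly. By Taylor's formula, $\Gamma^{1,\Lambda_0}$ is then a convergent, polynomially bounded remainder plus a polynomial of fixed degree. That polynomial converges at every $p\ne0$, so its coefficients converge. Hence $\hat u$ is bounded in Schwartz space and converges with all its derivatives.

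The kernels of $\partial_uX$ and $\partial_uL$ are combinations of
$$\int X_{l,iK}(p,q)\,\hat u_i(p)\,d^4p\qquad\text{and}\qquad L_{l,iK}(p,q)\,\hat u_i(p)\Big|_{p=-\sum q_k}.$$
So at $\Lambda=1$ we have $\partial_uX\prec m$, $\partial_uL\prec1$ and $\phi(f)\prec1$, and all three converge. By (17), $(\Phi_f\circ X)^1$ converges and is $\prec m$.

### Conclusion

By Step 2, $R^1_D$ converges and $R^1_D\prec\tau^{D-a}$. Apply Step 4 once for each factor of $\Psi$, and then Step 3. It follows that $\langle R_D\rangle_\Psi$ exists and is bounded by $c\,\rho^{D-a}\ell^N$.

Since $R_0=G$, the limit $\langle G\rangle_\Psi$ exists. The case $s=1$ gives the existence of $\langle O_B(x_s)\rangle_\Psi$. The coefficients converge by Step 2. This proves (a) and (9), and (8) is the limit of (15).

For (c), put $x_s=0$. Differentiating $G$ in $x_k$ replaces $O_{A_k}$ by the observable whose kernels are multiplied by a component of $i\sum_jq_j$. That observable is $\prec\Lambda^{[A_k]+1}$. Step 1 and the case $D=0$ of Step 2 use only such bounds on the factors. So all $x$-derivatives of each $\pi^C(G^1)$ are locally bounded away from coinciding points, uniformly in $\Lambda_0$. By (6), $\mathcal C^B_{\mathbf A}$ is a finite combination of the $\pi^C(G^1)$ with bounded coefficients independent of $x$. Its limit is therefore smooth.

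By (8), this limit is bounded by a power of $(1+|x|)/\rho$. Let $\psi$ be a test function supported away from coinciding points. For every $M$, Taylor's formula bounds $|\psi(x)|$ by $\big(\rho/(1+|x|)\big)^M$ times a Schwartz seminorm of $\psi$. So integration against $\mathcal C^B_{\mathbf A}$ is continuous in a Schwartz seminorm on such functions. The Hahn–Banach theorem extends it to a tempered distribution. ∎

*Remark.* The extension can be chosen to have scaling degree at most $a-[B]$ in the distributional sense too. Put $x_s=0$ and take a dyadic partition of unity $\theta(2^jx)$, $j\ge1$, near the origin. By (8), $\theta(x)\,\mathcal C^B_{\mathbf A}(2^{-j}x)$ is bounded by $c\,2^{j(a-[B])}j^N\rho^{-N}$. Extend each piece as above, cut it off to a fixed annulus, rescale and sum. This gives a distribution on $\mathbb R^{4(s-1)}\setminus\{0\}$ of scaling degree at most $a-[B]$. Any distribution of finite scaling degree on a punctured space extends across the origin with the same scaling degree [BF, §5].

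## 5. The recursion formula

This section is not needed for Theorem A. The formula is due to [HH] for scalar fields and to [FH] in general. The division of the integral into regions follows those papers.

**Theorem B.** *Let the couplings in (L) be polynomials in a parameter $g$ at each order in $\hbar$. There are coefficients $\mathcal I^E$, $1\le[E]\le4$, such that for $s\ge2$ and pairwise distinct points the limiting OPE coefficients satisfy*
$$\begin{aligned}\hbar\,\partial_g\mathcal C^B_{\mathbf A}(x)=\int\sum_E\mathcal I^E\Big[&-\mathcal C^B_{E\mathbf A}(y,x)+\sum_{[C]<[B]}\mathcal C^C_{\mathbf A}(x)\,\mathcal C^B_{EC}(y,x_s)\\&+\sum_{k=1}^s\sum_{[C]\le[A_k]}\mathcal C^C_{EA_k}(y,x_k)\,\mathcal C^B_{A_1\dots A_{k-1}CA_{k+1}\dots A_s}(x)\Big]\,d^4y.\end{aligned}\tag{18}$$
*The integral converges absolutely.*

Formal power series in $g$ are covered by truncation.

*Proof.* Every kernel is a polynomial in $g$ of degree bounded independently of $\Lambda_0$. By interpolation, bounds and convergence pass to $g$-derivatives. Fix $x$ with $x_s=0$; constants may now depend on $x$. The forms $\sigma^B$ are always applied at $\Lambda=1$.

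We say that a functional has *size $h$ at given points* if it is a finite sum of products of translates $F_k(y_k)$ to those points, with $F_k\prec h_k$ and $\prod h_k\le h$. By the Leibniz rule, Lemma 6 applies to brackets of such functionals.

**The interaction operator.** Extend the kernels of $\partial_gL^1$ off the hyperplane $\sum q_k=0$ by orthogonal projection. This gives a functional $v$ without constant term. Put
$$\mathcal I^E=\sigma^E(v),\qquad V=\sum_{[E]\le4}\mathcal I^EO_E,$$
and write $\mathcal C_{V\dots}$ for $\sum_E\mathcal I^E\mathcal C_{E\dots}$. The $\mathcal I^E$ converge, and $V^1$ has no constant term.

Restrict the kernels of $V$ with $n\ge1$ to the hyperplane. The resulting integrated functional solves (4), as does $\partial_gL$. Both are local of dimension $\le4$ at $\Lambda_0$, and their Taylor coefficients of dimension $\le4$ agree at $\Lambda=1$. By induction on rank they are equal. Fourier inversion in (2) now gives
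$$\int\{V(y),X\}\,d^4y=\{\partial_gL,X\}.\tag{19}$$

**Differentiating an observable.** Let $X$ be $O_A$, $G$ or $R_D$, and put $H_y(X)=V(y)\circ X-V(y)X$. By (11), it solves the flow with source $\hbar\{V(y),X\}$ and bare value zero.

For $\Lambda\ge1$, $X$ has size $\Lambda^b$ at the points $x_k$, for some $b$. For $G$ this follows from (12) above $1/\tau$, and from (14) with $D=0$ below it. Lemma 6 with large $M$ and Proposition 4 with $d=-5$ give
$$H_y(X)\prec(\Lambda|y|)^{-5}\quad\text{on }[1,\Lambda_0],\text{ for large }|y|.\tag{20}$$

At finite $\Lambda_0$ there is no singularity in $y$, so we may integrate the flow equation of $H_y(X)$ over $y$. Also, $\partial_gX$ solves the flow with source $-\{\partial_gL,X\}$. By (19), the sources cancel in $\hbar\,\partial_gX+\int H_y(X)\,d^4y$. Hence
$$\hbar\,\partial_gX=\hbar X'-\int H_y(X)\,d^4y,\tag{21}$$
where $X'$ is the observable with bare value $\partial_gX^{\Lambda_0}$. The map $X\mapsto X'$ is a derivation of $\circ$.

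If $X^1$ vanishes to order $[B]$, then $V^1(y)X^1$ vanishes to order $[B]+1$. In that case
$$\sigma^B\big(H_y(X)\big)=\sigma^B\big(V(y)\circ X\big).\tag{22}$$

**The formula at finite $\Lambda_0$.** The bare value of $O_A'$ is local of dimension $\le[A]$. The uniqueness argument of Corollary 5 therefore gives $O_A'=\sum_{[C]\le[A]}\sigma^C(O_A')\,O_C$. For these $C$, condition (O) gives $\sigma^C(\partial_gO_A)=0$. So (21) and (22) yield
$$\hbar\,O_A'=\sum_{[C]\le[A]}\Big(\int\mathcal C^C_{VA}(y,0)\,d^4y\Big)O_C.\tag{23}$$

Now apply $\sigma^B$ to (21) with $X=R_{[B]}$. Since $X^1$ vanishes to order $[B]$ for every $g$, the left side is $\hbar\,\partial_g\mathcal C^B_{\mathbf A}$. By (23), $X'-G'$ is a combination of operators of dimension less than $[B]$, which $\sigma^B$ kills. Using (22), we get
$$\hbar\,\partial_g\mathcal C^B_{\mathbf A}=\hbar\,\sigma^B(G')-\int\sigma^B\big(V(y)\circ R_{[B]}\big)\,d^4y.$$
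The integral gives the first line of (18). The derivation property and (23) turn the first term into the second line.

**Removing $\Lambda_0$.** The integrand of (18) converges pointwise by Theorem A. It remains to dominate it uniformly in $\Lambda_0$.

For large $y$ it is $O(|y|^{-5})$, by (20) and (22). On compact sets avoiding the $x_k$ it is bounded, by (15).

Now let $r=|y-x_k|$ be small, and take $\ell=3+|\log r|$. Choose $\varepsilon\in(0,1)$ smaller than every gap between monomial dimensions up to $a+[B]+1$. By (15), the second term of (18) is $O(r^{\varepsilon-4}\ell^N)$, and the terms of the last sum with index other than $k$ are bounded. The remaining terms add up to
$$-\sigma^B\big(O_{A_1}(x_1)\circ\dots\circ W\circ\dots\circ O_{A_s}(x_s)\big).$$
Here $W$ stands in the $k$-th place and is the OPE remainder of $V(y)\circ O_{A_k}(x_k)$ with $D=[A_k]+\varepsilon$.

On $[1,\Lambda_0]$, $W$ has size $r^{\varepsilon-4}\Lambda^{[A_k]+4}$ at the points $y,x_k$. For $\Lambda\le1/r$ this follows from (14). For $\Lambda\ge1/r$, write $W$ as the pointwise product, plus its correction $Y$, minus the subtracted OPE terms. By Corollary 5, (12) and (15), each of these has size $\Lambda^{[A_k]+4}$.

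The points $y$ and $x_k$ stay a fixed distance from the other $x_j$. Apply (11) to $W$ and the other factors. Lemma 6 gives $S\prec r^{\varepsilon-4}\Lambda^{-1}$ on $[1,\Lambda_0]$, and Proposition 4 gives the same bound for the correction. At $\Lambda=1$ the pointwise product is also $\prec r^{\varepsilon-4}$.

So near $x_k$ the integrand is $O(r^{\varepsilon-4}|\log r|^N)$, which is integrable. Dominated convergence proves (18). ∎
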